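# Two-Dimensional Images of Geodesics Determine a Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deep learning (DL) metric detector is shown pictures of geodesics in which the proper time and all but two coordinates are lost. Two spacetimes that produce the same pictures are said to be connected by a DL isometry. We determine these DL isometries for every smooth spacetime of dimension $D\ge3$ and almost every choice of the two recorded coordinates. The pictures of all timelike geodesics in an arbitrarily small region determine its metric among all $D$-dimensional spacetimes, up to a coordinate transformation and a constant factor. Particles with restricted velocities determine exactly the projective structure, and light rays determine exactly the dimension and the conformal structure. Derivatives of the pictured curves up to order $4D-3$ suffice, and the sharp order for local reconstruction from particles is $2D-2$. We apply the results to the cosmological constant and the Brown–Henneaux charges of anti-de Sitter (AdS) spacetimes.

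## 1. Introduction

How much of a spacetime survives in a flat picture of falling particles? Katsube, Tam, Hotta and Nambu [1] raised this question for DL metric detectors. They called two metrics connected by a DL isometry when their geodesic image data coincide, so that no detector can separate them. For data containing all $D$ coordinates, they proposed equality of the Christoffel symbols as the criterion and reduced it to the existence of a covariant constant symmetric tensor (CCST). Their networks, however, receive only two coordinates. For such projected data they gave examples of DL isometries but no classification.

The problem with all $D$ coordinates is classical. Weyl [2] showed that unparametrized geodesics and light cones together fix a metric up to a constant factor, and Ehlers, Pirani and Schild [3] based their axiomatics of general relativity on these two structures. Matveev [4] gave a reconstruction procedure from unparametrized world lines and proved uniqueness for generic four-dimensional metrics. His data are four angles supplied by two telescopes. Kurylev, Lassas and Uhlmann [5] recover the conformal structure from light observation sets, in which the rays are already grouped by their event of emission. Recent neural network studies fit orbits within prescribed families of metrics [6].

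A projection removes information on which these reconstructions rely. When two curves cross in a picture, we cannot tell whether the particles met, so the events themselves are unknown. A rival spacetime might assign the same curves to its events in a completely different way, and might have another dimension.

In this paper we show that this cannot happen for generic recorded coordinates. No restriction is placed on the true metric, on the rival metric, or on the rival's coordinates. To our knowledge, this is the first reconstruction theorem for arbitrary metrics from two coordinates of unparametrized geodesics. Two is the least possible number, since the image of a curve on a line is just an interval.

One ingredient is generic observability, due to Takens [7], Aeyels [8] and Gauthier, Hammouri and Kupka [9]. We use polynomial perturbations in the manner of Sauer, Yorke and Casdagli [10]. Theorems of that kind recover a phase space with its flow, but they do not say which states share a position. Work on recovering second-order or metric structure uses additional data, such as a given distribution [11] or control inputs [12], or treats a scalar linear equation [13]. Our new step is to recognize events algebraically. The derivatives of the pictured curves through one event are polynomials in the velocity, and we prove that generically no other family of curves behaves in this way.

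In section 2 we state and prove the classification. In section 3 we treat finitely many particles and the AdS cosmological constant. In section 4 we treat the Brown–Henneaux charges. Section 5 is a summary. Appendix A proves the genericity statement, and Appendix B proves a classical lemma in the form that we need.

## 2. Deep Learning Isometry for Two-Dimensional Images

All manifolds and maps are smooth. A *spacetime* $(M,g)$ has dimension $D\ge3$ and signature $(-,+,\dots,+)$. We impose no field equation or causality condition. A *screen* is a submersion
$$\pi=(x,y):M\to\mathbb R^2 .$$
In [1], $x$ and $y$ are two of the coordinates. An *observed region* is a connected open set $U\subset M$ with compact closure and a boundary of measure zero.

A *track* is the image of a geodesic on the screen, with its parameter forgotten. We use only arcs with $dx(\dot\gamma)\neq0$, whose tracks are graphs $y=Y(x)$. Their initial data form the $(2D-1)$-dimensional manifold
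$$V=\{\xi\in TM: dx(\xi)=1\},$$
with base point map $\rho:V\to M$. In coordinates $(x,z^1,\dots,z^{D-1})$ we write $\xi=(1,w)$. Geodesics parametrized by $x$ are generated by the vector field
$$X=\partial_x+w^a\partial_{z^a}+\left(w^a\Gamma^x_{\mu\nu}\xi^\mu\xi^\nu-\Gamma^a_{\mu\nu}\xi^\mu\xi^\nu\right)\partial_{w^a}.\tag{1}$$
The derivatives of a track are the functions $Y_j=X^jy$ on $V$. We collect them in the map
$$J_m=(x,Y_0,Y_1,\dots,Y_m):V\to\mathbb R^{m+2}.\tag{2}$$
The function $Y_1$ is affine in $w$, and $X$ raises the degree in $w$ by at most two. Hence $Y_j$ is a polynomial in $w$ with
$$\deg_w Y_j\le 2j-1\qquad(j\ge1).\tag{3}$$

A *sample* $S\subset V|_U$ specifies which particles are recorded. We consider three kinds:

- a *window*, which is any open set of timelike vectors containing at least one vector over each point of $U$;
- the set of all timelike vectors in $V|_U$, which is the largest window;
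- the set of all null vectors in $V|_U$.

The image data of $S$ are the germs of the tracks with initial data in $S$. Following [1], two samples are *connected by a DL isometry* if their image data are equal. This implies $J_m(S)=\bar J_m(\bar S)$ for every $m$, where bars refer to the second spacetime.

From now on we set $k=4D-3$. We call a screen *faithful* if it has the following properties.

**(F1)** $J_{k-1}$ is an immersion and $J_k$ is injective.

**(F2)** $J_k$ is proper on $V|_K$ for every compact $K\subset M$.

**(F3)** Let $\xi(s)$ be a curve in $V$, defined near $s=0$, along which $x$ and $y$ are constant. Suppose there is a number $b$ such that, for $1\le j\le 2D-2$,
$$(1+bs^2)^{2j-1}\,Y_j(\xi(s))\quad\text{is a polynomial in } s \text{ of degree at most }4j-2 .\tag{4}$$
Then the base point $\rho(\xi(s))$ has zero velocity at $s=0$.

Let us fix an embedding $M\subset\mathbb R^\nu$, which may be the identity for a coordinate domain. Let $\mathcal P_d$ be the space of polynomials on $\mathbb R^\nu$ of degree at most $d$, with Lebesgue measure on the coefficients.

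**Theorem 1.** *Let $(M,g)$ be any spacetime, $(x,y_0)$ any screen, and $d\ge 8D^2$. For almost every $P\in\mathcal P_d$, the pair $(x,y_0+P)$ satisfies (F1)–(F3).*

The proof is in Appendix A. For small $P$, the pair is still a submersion near the closure of a given observed region. Thus almost every small perturbation of one recorded coordinate gives a faithful screen there.

A map $f$ between spacetimes is called *geodesic* if there is a one-form $\omega$ such that
$$(\nabla df)(\xi,\eta)=\omega(\xi)\,df(\eta)+\omega(\eta)\,df(\xi).\tag{5}$$
Such a map sends every geodesic to a reparametrized geodesic or a point. For a local diffeomorphism, Eq. (5) says that $\bar g$ and $f^*g$ are projectively equivalent. Our main result is the following.

**Theorem 2.** *Let $\pi$ be a faithful screen on $(M,g)$. Let $(\bar M,\bar g)$ be any spacetime, of any dimension $\bar D$, with any screen $\bar\pi$. Let $S$ and $\bar S$ be samples over observed regions $U$ and $\bar U$. In each of the cases (a)–(c), the following are equivalent:*

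1. *$S$ and $\bar S$ are connected by a DL isometry.*
2. *$J_k(S)=\bar J_k(\bar S)$.*
3. *There is a surjective map $f:\bar U\to U$ with $\bar\pi=\pi\circ f$ that has the property stated for that case.*

*(a) Both samples are windows. The property is that $f$ is a geodesic submersion with $df(\bar S)=S$. In particular $\bar D\ge D$.*

*(b) Both samples consist of all timelike vectors, and $\bar D=D$. The property is that $f$ is a local diffeomorphism and*
$$\bar g=c\,f^*g\quad\text{for a constant }c>0.\tag{6}$$

*(c) Both samples consist of all null vectors. The property is that $f$ is a local diffeomorphism and $\bar g=e^{2\chi}f^*g$ for a function $\chi$. In particular $\bar D=D$.*

*The map $f$ is unique. If $\bar D=D$ and $\bar\pi$ is also faithful, then $f$ is a diffeomorphism.*

We first show that a correspondence between particles which preserves their tracks must come from a correspondence between events.

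**Lemma 1.** *Let $\pi$ satisfy (F3), let $\bar S$ be a sample, and let $m\ge2D-2$. Suppose that $\Phi:\bar S\to V$ is smooth, that $J_m\circ\Phi=\bar J_m$, and that $J_{m-1}$ is an immersion at each point of $\Phi(\bar S)$. Then near each point of $\bar S$ we have $\Phi=df$, where $f$ is a map from an open subset of $\bar M$ to $M$ with $\pi\circ f=\bar\pi$. If $\bar S$ is a window, $f$ is geodesic.*

*Proof.* In all cases $\bar S$ is a manifold, $\bar X$ is tangent to it, and $\bar\rho:\bar S\to\bar U$ is a submersion. For null samples this holds because $\bar g(\xi,\cdot)$ cannot be proportional to $d\bar x$ when $\bar g(\xi,\xi)=0$ and $d\bar x(\xi)=1$.

Differentiating $J_{m-1}\circ\Phi=\bar J_{m-1}$ along $\bar X$ gives
$$dJ_{m-1}(d\Phi\,\bar X)=(1,\bar Y_1,\dots,\bar Y_m)=(1,Y_1,\dots,Y_m)\circ\Phi=dJ_{m-1}(X).$$
Since $dJ_{m-1}$ is injective, we obtain
$$d\Phi(\bar X)=X.\tag{7}$$

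Next fix $q\in\bar U$, a vector $\xi$ in the fibre $\bar S_q$, and a nonzero vector $\eta$ tangent to $\bar S_q$ at $\xi$. Then $d\bar x(\eta)=0$. Consider the curve
$$\bar\xi(s)=\frac{\xi+s\eta+s^2\zeta}{1+bs^2},\qquad b=d\bar x(\zeta).\tag{8}$$
For a window we take $\zeta=0$. For a null sample, $\eta$ is orthogonal to $\xi$ and not parallel to it, so $\eta$ is spacelike. Its orthogonal complement is Lorentzian and contains $\xi$. That complement therefore contains a null vector $\zeta$ with $2\bar g(\xi,\zeta)=-\bar g(\eta,\eta)$, and this choice makes the numerator of Eq. (8) null.

In both cases $\bar\xi(s)$ lies in $\bar S_q$ for small $s$ and has velocity $\eta$ at $s=0$. By Eq. (3) for the barred spacetime, the curve $\Phi(\bar\xi(s))$ satisfies the hypotheses of (F3). Hence $d(\rho\circ\Phi)(\eta)=0$.

Thus $\rho\circ\Phi$ is locally constant on the fibres, and locally $\rho\circ\Phi=f\circ\bar\rho$ with $f$ smooth. Differentiating this relation along $\bar X$ and using Eq. (7) gives $\Phi(\xi)=df(\xi)$. The first two components of $J_m\circ\Phi=\bar J_m$ give $\pi\circ f=\bar\pi$.

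Now let $\bar S$ be a window, and put $B=\nabla df$ and $\beta(\xi)=dx(B(\xi,\xi))$. By Eq. (7), $B(\xi,\xi)$ is parallel to $df(\xi)$ on an open cone of vectors $\xi$. Applying $dx$ fixes the coefficient:
$$d\bar x(\xi)\,B(\xi,\xi)=\beta(\xi)\,df(\xi).\tag{9}$$
This is a polynomial identity, so it holds for all $\xi$. Applying $dy$ shows that the linear form $d\bar x$ divides $\beta\,d\bar y$. Since $d\bar x$ and $d\bar y$ are independent, $\beta=2\,d\bar x\;\omega$ for a smooth one-form $\omega$. Equation (9) then polarizes to Eq. (5). ∎

*Proof of Theorem 2.* A map as in statement 3 sends the sampled geodesics of $\bar g$ onto those of $g$ and preserves their tracks. Thus 3 implies 1, and 1 clearly implies 2. Such a map satisfies $J_k\circ df=\bar J_k$ on $\bar S$, so it is unique by (F1). We now assume statement 2.

We shall use a standard fact. In dimension at least three, each half of a Lorentzian null cone is a connected analytic manifold. Hence a homogeneous polynomial vanishing on an open piece of the cone vanishes on the whole cone. If it is quadratic, it is a multiple of the metric.

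Let $K$ be the closure of $U$. By (F1) and (F2), $J_k$ maps $V|_K$ homeomorphically onto a closed set. Thus
$$\Phi=J_k^{-1}\circ\bar J_k:\bar S\to S$$
is continuous and surjective. It is smooth because $J_k$ is an immersion.

Lemma 1 provides local maps $f$. For each $q$ in the domain of one of them, the equality $\bar J_k(\xi)=J_k(df(\xi))$ holds on an open piece of $\bar S_q$. Both sides are polynomial in $\xi$, so it holds on all of $\bar S_q$. In the null case we homogenize and use the fact above. Injectivity of $J_k$ gives $\Phi=df$ on all of $\bar S_q$. The local maps therefore agree on overlaps. They define a surjective map $f:\bar U\to U$ with $\pi\circ f=\bar\pi$ and $df(\bar S)=S$.

*Case (a).* The map $f$ satisfies Eq. (5). If we add $\omega\otimes\mathrm{id}+\mathrm{id}\otimes\omega$ to the connection of $\bar g$, then $df$ becomes parallel. Its rank is therefore constant on the connected set $\bar U$. Since $f$ is onto $U$, Sard's theorem shows that the rank is $D$.

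*Case (c).* The form $f^*g$ vanishes on the null vectors of $\bar g$, so $f^*g=\Omega\,\bar g$ for a function $\Omega$. The rank of $df$ is at least two because $\pi\circ f$ is a submersion. A totally null subspace has dimension at most one, so $\Omega$ has no zeros. Hence $f$ is an immersion, and surjectivity gives $\bar D=D$. The signatures force $\Omega>0$.

*Case (b).* By case (a), $f$ is a local diffeomorphism and $f^*g$ is projectively equivalent to $\bar g$. It remains to compare the light cones, allowing for several preimages of a point.

First we extend $f$ to the boundary. Let $U'$ be a relatively compact open neighbourhood of $K$. Then $J_k(V|_{U'})$ is an embedded submanifold of $\mathbb R^{k+2}$. Using a tubular neighbourhood, we extend $\rho\circ J_k^{-1}$ from this submanifold to a smooth map $R$ on an open set.

Near $q_0\in\partial\bar U$, choose a timelike section $\sigma$ of $\bar V$. The point $\bar J_k(\sigma(q_0))$ lies in the closed set $J_k(V|_K)$. Thus $R\circ\bar J_k\circ\sigma$ extends $f$ smoothly near $q_0$. It follows that $Z=f(\partial\bar U)$ is compact and has measure zero. For $p\in U\setminus Z$, the set $f^{-1}(p)$ is compact and discrete, hence finite.

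Fix such a $p$. Since $df(\bar S)=S$, the closed causal cone at $p$ is the union of the images of the closed causal cones at its finitely many preimages. Images of timelike vectors are interior points of this union. The null cone at $p$ is therefore covered by finitely many images of null cones, and one of them contains an open piece of it. At the corresponding preimage, $f^*g$ is proportional to $\bar g$.

Let $A\subset\bar U$ be the closed set where the two metrics are proportional. We have shown that $f(A)$ contains the nonempty open set $U\setminus Z$. The set $A$ is a countable union of compact sets, each inside an open set on which $f$ is a diffeomorphism. By Baire's theorem, $A$ has an interior point. Appendix B now gives Eq. (6) on all of $\bar U$.

Finally, let $\bar D=D$ and let $\bar\pi$ be faithful. If $f(q)=f(q')$, a vector of $S$ at this point has a preimage under $df$ at both $q$ and $q'$. These preimages have the same $\bar J_k$, so $q=q'$ by (F1). ∎

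Next let us give some examples.

1. Let $\bar M$ be the product of $M$ with a Riemannian manifold, and let the screen ignore the second factor. This is the type of the first example in [1]. The projection $f$ is a geodesic submersion, so the assumption $\bar D=D$ in case (b) is necessary. By case (a), $D$ is the smallest dimension compatible with the data.

2. In Beltrami coordinates, the geodesics of de Sitter spacetime are straight lines. A window that is timelike for both metrics gives the same images as in Minkowski spacetime. Thus equality of the Christoffel symbols is not necessary for restricted velocities. The infinitesimal condition for projective equivalence is
$$\nabla_\alpha\delta g_{\beta\gamma}=2\omega_\alpha g_{\beta\gamma}+\omega_\beta g_{\alpha\gamma}+\omega_\gamma g_{\alpha\beta},$$
and the CCST equation of [1] is the case $\omega=0$.

3. Let $D=\bar D=4$, and let $g$ be Einstein and of nonconstant curvature, as for Kerr. Every metric projectively equivalent to $g$ then has the same Levi-Civita connection [14]. Hence the two-dimensional images of an arbitrarily narrow window determine the connection. For these spacetimes, the CCST criterion extends to faithful two-dimensional data.

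4. Observability alone does not determine events. On Minkowski spacetime with coordinates $(t,z^1,z^2)$, take $x=\bar x=t$ and
$$y=z^1+t^2z^2,\qquad \bar y=z^1+(t+t^2)z^2 .$$
For both screens, the tracks of straight lines are exactly the polynomials of degree at most three. Both maps $J_3$ are diffeomorphisms onto $\mathbb R^5$, so (F1) and (F2) hold. Matching coefficients gives $z^2=\bar z^2+d\bar z^2/dt$. Small corresponding windows around a particle at rest at the origin have the same images. However, the position in one description depends on the velocity in the other, so no map $f$ exists. Condition (F3) excludes this behaviour.

We close this section with two comments. The first is that $2D-2$ is the exact number of derivatives needed for local reconstruction from a window.

Let the screen be faithful, and work on the open dense subset of $V$ where the ranks of $J_0,\dots,J_k$ are locally constant. Suppose that, on an open set, $dY_{j+1}$ lies in the span of $dx,dY_0,\dots,dY_j$. This span is then invariant under the Lie derivative along $X$, so it contains every $dY_i$ and has full rank by (F1). The rank therefore increases at each step until it is full, and $J_{2D-3}$ is a local diffeomorphism.

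Take a small window $S$ that $J_{2D-3}$ maps diffeomorphically onto a ball. If a window $\bar S$ has $\bar J_{2D-2}(\bar S)=J_{2D-2}(S)$, then Lemma 1 applies with $m=2D-2$ and $\Phi=(J_{2D-3}|_S)^{-1}\circ\bar J_{2D-3}$. The correspondence between particles is again locally induced by geodesic maps.

One derivative fewer is not enough. For the flat metric $-C^2dt^2+\sum_a(dz^a)^2$ with screen
$$\bar x=t,\qquad \bar y=\sum_{a=1}^{D-1}t^{2a-2}z^a,$$
the tracks of straight lines are all the polynomials of degree at most $2D-3$. For large $C$, a window in this flat spacetime reproduces $J_{2D-3}(S)$ exactly, whatever the curvature of $g$.

The second comment concerns fixed coordinates. Replacing $x^2$ by $x^2+P$ is a small coordinate transformation. Hence every metric on a coordinate domain has, on any observed region, arbitrarily close isometric copies for which the $(x^1,x^2)$ plane is faithful. In particular, this holds within the solutions of the Einstein equation.

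## 3. Estimation of the Cosmological Constant in AdS Spacetime

A detector receives finitely many tracks and usually works with a model $g_\lambda$. Let this be a smooth family of metrics on $M$, with $\lambda$ in an $N$-dimensional manifold $\Lambda$. We use one screen for the whole family.

**Theorem 3.** *Let $d\ge8D+4N$. For almost every $P\in\mathcal P_d$, the pair $(x,y_0+P)$ has the following properties.*

*(a) For all $\lambda$ and $\bar\lambda$, geodesic arcs of $g_\lambda$ and $g_{\bar\lambda}$ with the same track coincide in $M$.*

*(b) Suppose that $M$ is connected and that $M$, $x$ and each $g_\lambda$ are real analytic. Fix $\lambda$. For almost every choice of $N+1$ initial vectors in $V$, every $g_{\bar\lambda}$ that reproduces the $N+1$ tracks is projectively equivalent to $g_\lambda$.*

*Proof.* (a) Put $n=2(2D-2+N)+1$ and fix rational numbers $x_1<\dots<x_n$. Consider pairs of geodesics $\gamma,\bar\gamma$ from the family, parametrized by $x\in[x_1,x_n]$, with $\gamma(x_i)\ne\bar\gamma(x_i)$ for every $i$. Together with $\lambda$ and $\bar\lambda$, they form a manifold of dimension $n-1$.

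The $2n$ points are distinct, so polynomials of degree $2n-1\le d$ take arbitrary values at them. The equations $y(\gamma(x_i))=y(\bar\gamma(x_i))$ are therefore $n$ independent conditions on $P$. By Lemma 2 of Appendix A, they have no solution for almost every $P$. There are countably many choices of the $x_i$, and two different arcs differ on an interval. This proves (a).

(b) We use a dimension count of the kind used by Sontag [15]. By (a), $X_{\bar\lambda}-X_\lambda$ vanishes at each initial vector $\xi_i$. If the metrics are not projectively equivalent, this analytic vector field is not identically zero on the connected manifold $V$. In a chart around $\xi_i$, one of its components or their partial derivatives then vanishes at $\xi_i$ with nonzero differential.

The tuples $(\bar\lambda,\xi_1,\dots,\xi_{N+1})$ in question are thus covered by countably many submanifolds of codimension $N+1$ in $\Lambda\times V^{N+1}$. Their projections to $V^{N+1}$ have measure zero. ∎

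Now consider the model of [1],
$$ds^2=-(1+\lambda^2r^2)\,dt^2+\frac{dr^2}{1+\lambda^2r^2}+r^2d\phi^2,\qquad\lambda>0,\tag{10}$$
with the screen $\mathbf x=(x,y_0)=(r\cos\phi,r\sin\phi)$. The conservation laws for timelike geodesics are
$$r^2\dot\phi=L,\qquad \dot r^2+L^2/r^2+\lambda^2r^2=2E .$$
These are the first integrals of the oscillator equation $\ddot{\mathbf x}=-\lambda^2\mathbf x$, which, as is well known, governs the motion. Every initial value of $(\mathbf x,\dot{\mathbf x})$ is allowed. The tracks are therefore all the ellipses centred at the origin, including degenerate ones, for every $\lambda$.

Consequently all values of $\lambda$ are connected by a DL isometry on this screen. A distortion of the picture plane does not change this. The success of the classifier in [1] on these images reflects the sampling law. The pair $(E,\lambda L)$ is drawn there from a fixed distribution, so the sampled ellipses scale as $1/\lambda$.

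This example also shows that faithfulness cannot be omitted from Theorem 2(b). A homothety preserving $\mathbf x$ would multiply
$$g^{-1}(d\mathbf x^i,d\mathbf x^j)=\delta^{ij}+\lambda^2\mathbf x^i\mathbf x^j$$
by a constant, which forces $\bar\lambda=\lambda$.

In contrast, take $y=y_0+P(t,x,y_0)$ with $P$ as in Theorem 3. Then *every single timelike track determines $\lambda$*, with no knowledge of the sampling law. Indeed, the track fixes an arc of the world line, and analyticity fixes the whole function $\mathbf x(t)$. This function is nonconstant because $dx(\dot\gamma)\neq0$, and its minimal period is $2\pi/\lambda$.

## 4. Estimation of Asymptotic Symmetry Charges in AdS

The vacuum solutions with Brown–Henneaux boundary conditions [16] can be written in the Bañados form [17]
$$ds^2=\frac1{\lambda^2}\left[\frac{dr^2}{r^2}-\Big(r\,d\sigma^+-\frac{L_-(\sigma^-)}{r}d\sigma^-\Big)\Big(r\,d\sigma^--\frac{L_+(\sigma^+)}{r}d\sigma^+\Big)\right],\tag{11}$$
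where $\sigma^\pm=\lambda t\pm\phi$ and $L_\pm$ are $2\pi$-periodic. Their Fourier coefficients are the charges, up to normalization and a shift of the zero modes. In [1], a one-parameter family of charges was estimated from $(r,\phi)$ images. Theorem 2 allows us to treat all the charges at once.

Fix a metric (11) and a coordinate box
$$U=(r_1,r_2)\times(t_1,t_2)\times(\phi_1,\phi_2),$$
with $r_1^4>\max|L_+L_-|$, $\phi_2-\phi_1<2\pi$ and $\lambda(t_2-t_1)\ge2\pi$. The box may be arbitrarily thin and arbitrarily close to the AdS boundary.

**Corollary.** *Let $d\ge72$. For almost every sufficiently small $P\in\mathcal P_d$, the screen $(r,\phi+P)$ has the following property. If another metric of the form (11), nondegenerate on the closure of $U$, gives the same images of all timelike geodesics in $U$, then $\bar\lambda=\lambda$ and $\bar L_\pm=L_\pm$.*

*Proof.* Theorems 1 and 2(b) give $f:U\to U$ with $\bar g=c\,f^*g$, $r\circ f=r$ and $y\circ f=y$. The map $f$ preserves the gradient lines of $r$. Hence $f(r,z)=(r,h(z))$, where $z=(t,\phi)$.

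The coefficient of $r^2$ in Eq. (11) is the constant metric $-dt^2+\lambda^{-2}d\phi^2$. Comparing these coefficients shows that $h$ is a homothety between constant metrics, so it is affine.

If $h$ is not the identity, there are seven rational points $(r^{(i)},z^{(i)})\in U$ with distinct $r^{(i)}$ and $h(z^{(i)})\ne z^{(i)}$. The equations
$$y(r^{(i)},h(z^{(i)}))=y(r^{(i)},z^{(i)})$$
are seven independent conditions on $P$, while $h$ depends on six parameters. Lemma 2, applied to each of the countably many choices of points, excludes this for almost every $P$.

Thus $f$ is the identity and $\bar g=cg$. The coefficient of $r^2dt^2$ gives $c=1$, and then $\bar\lambda=\lambda$. The terms of order $r^0$ give $\bar L_\pm=L_\pm$ over a full period. ∎

It was argued in [1] that estimating the charges near the boundary is inefficient, because the images differ very little there. The corollary shows that the exact information is nevertheless present. It makes no claim about the resolution needed to read it.

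## 5. Summary

We have classified DL isometries for two-dimensional image data. By Theorem 1, every spacetime admits faithful screens, obtained by almost any small polynomial change of one recorded coordinate. By Theorem 2, the tracks on such a screen determine the events. They then determine the projective structure for a window of particles, the conformal structure for light rays, and the metric up to a constant for all timelike geodesics. These are the same conclusions as for data containing all $D$ coordinates.

For an analytic model with $N$ parameters, $N+1$ random tracks determine the projective structure. On a generic screen, one track determines the AdS cosmological constant, and the timelike tracks in a thin box determine all Brown–Henneaux charges.

These results concern exact data. Error bounds at finite pixel resolution, and a classification of the exceptional screens, remain open.

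## Appendix A

Here we prove Theorem 1. We use the standard parametric dimension count.

**Lemma 2.** *Let $\mathcal B$ be a second countable manifold and let $H:\mathcal B\times\mathcal P_d\to\mathbb R^n$ be smooth. Suppose that $H(a,\cdot)$ is a surjective affine map for every $a\in\mathcal B$, and that $n>\dim\mathcal B$. Then $H(\cdot,P)$ has no zero for almost every $P$.*

*Proof.* The zero set is a submanifold of dimension $\dim\mathcal B+\dim\mathcal P_d-n<\dim\mathcal P_d$. Its projection to $\mathcal P_d$ has measure zero. ∎

The manifold $V$ and the field $X$ do not depend on $y$. Hence $Y_j=X^j(y_0+P)$ is affine in $P$. For a curve $\xi(s)$ in $V$, let $G(s,u)$ be the base point reached from $\xi(s)$ by flowing along $X$ for time $u$. Then
$$\partial_s^i\,Y_j(\xi(s))\big|_{s=0}=\partial_s^i\partial_u^j\,(y\circ G)(0,0).\tag{12}$$

The restriction of $P\in\mathcal P_d$ to an immersed curve or surface can have any prescribed $d$-jet at a point. To see this, use polynomials in linear functions that form local coordinates on it. If $d\ge2k+1$, we can also prescribe a $k$-jet at $p$ while keeping the $k$-jet at another point $p'$ zero. For this we multiply by the $(k+1)$-th power of an affine function equal to $1$ at $p$ and $0$ at $p'$.

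**Injectivity in (F1).** Only pairs $\xi\neq\xi'$ with equal $x$ matter.

Pairs with different base points form a manifold of dimension $4D-3$. The equations $Y_j(\xi)=Y_j(\xi')$ for $0\le j\le k$ are $4D-2$ conditions. They are independent by the interpolation just described, so Lemma 2 applies.

Pairs with the same base point $p$ form a manifold of dimension $3D-2$. The two vectors are linearly independent, so there is a linear form $\alpha$ on $\mathbb R^\nu$ with $\alpha(\xi)=1$ and $\alpha(\xi')=0$. For $1\le j\le k$, the polynomial $P=\alpha(\cdot-p)^j$ contributes zero to $Y_i(\xi)-Y_i(\xi')$ for $i<j$, and contributes $j!$ for $i=j$. This triangular structure gives $k>3D-2$ independent conditions.

**Immersion in (F1).** Give $V$ an auxiliary Riemannian metric. A unit vector $W$ in the kernel of $dJ_{k-1}$ satisfies $dx(W)=0$. Such vectors form a manifold of dimension $4D-4$. Represent $W$ by a curve $\xi(s)$.

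If $d\rho(W)\ne0$, then $G$ is an immersion at the origin, because $dx(\partial_sG)=0$ and $dx(\partial_uG)=1$. By Eq. (12), the equations $W(Y_j)=0$ for $0\le j\le k-1$ are $4D-3$ independent conditions.

The vectors with $d\rho(W)=0$ form a manifold of dimension $3D-3$. Here we may take $\xi(s)=\xi+s\eta$, with $\xi,\eta$ linearly independent. Choose $\alpha$ with $\alpha(\xi)=\alpha(\eta)=1$. For $P=\alpha(\cdot-p)^j$ we have
$$P\circ G=u^j(1+s)^j+O(u^{j+1}).$$
The equations $W(Y_j)=0$ for $1\le j\le k-1$ are again triangular. They give $4D-4>3D-3$ independent conditions.

**Property (F2).** Suppose that $\xi_n\in V|_K$ has Euclidean norm tending to infinity while $J_k(\xi_n)$ stays bounded. After passing to a subsequence, $\eta_n=\xi_n/|\xi_n|$ converges to a unit vector $\eta$ at a point $p$, with $dx(\eta)=0$. We may also assume that the degree-$k$ Taylor polynomials $T_n$ of the tracks converge to a polynomial $T$.

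Let $\gamma_n$ and $\gamma$ be the affinely parametrized geodesics with initial vectors $\eta_n$ and $\eta$. The function
$$y(\gamma_n(\tau))-T_n\big(x(\gamma_n(\tau))-x(\gamma_n(0))\big)$$
has zero $k$-jet at $\tau=0$. These jets converge, so the same holds for $\gamma$ and $T$. Since $x(\gamma(\tau))-x(p)=O(\tau^2)$, only the terms of $T$ of degree at most $2D-2$ contribute:
$$y(\gamma(\tau))=\sum_{i=0}^{2D-2}c_i\,\big[x(\gamma(\tau))-x(p)\big]^i+O(\tau^{k+1}).\tag{13}$$
The unknowns $(\eta,c_0,\dots,c_{2D-2})$ form a manifold of dimension $(2D-2)+(2D-1)=4D-3$. Since $\gamma$ is immersed, Eq. (13) gives $k+1=4D-2$ independent conditions. Lemma 2 excludes them for almost every $P$, simultaneously for all $K$.

**Property (F3).** Put $\kappa=2D-2$ and $\ell=2\kappa^2+2D+1$. Let $\mathcal B$ consist of a number $b$ and the $\ell$-jet at $s=0$ of a curve $\xi(s)$ in $V$, with $x$ constant and $d\rho(\xi'(0))\ne0$. The initial point has $2D-1$ parameters and each derivative has $\kappa$. Therefore
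$$\dim\mathcal B=2D+\kappa\ell .$$
A violation of (F3) gives a point of $\mathcal B$ at which
$$\partial_s^iY_0=0\qquad(1\le i\le\ell),$$
$$\partial_s^i\big[(1+bs^2)^{2j-1}Y_j\big]=0\qquad(1\le j\le\kappa,\ \ 4j-1\le i\le\ell).$$
The number of these equations is
$$\ell+\sum_{j=1}^{\kappa}(\ell-4j+2)=(\kappa+1)\ell-2\kappa^2=\dim\mathcal B+1 .$$

As above, $G$ is an immersion at the origin. Moreover $\ell+\kappa=8D^2-12D+7\le d$. By Eq. (12), the numbers $\partial_s^iY_j$ with $i\le\ell$ and $j\le\kappa$ can be prescribed freely by varying $P$. Multiplication by $(1+bs^2)^{2j-1}$ is invertible on $\ell$-jets, so the equations are independent. Lemma 2 applies.

The union of the exceptional sets found above has measure zero, which proves Theorem 1. ∎

## Appendix B

We prove the following form of Weyl's theorem [2], using the classical quadratic integral of projectively equivalent metrics.

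*If two projectively equivalent metrics on a connected manifold of dimension $D\geq3$ are pointwise proportional on a nonempty open set, then they differ by a constant factor everywhere.*

Write
$$\bar\Gamma^\alpha_{\beta\gamma}=\Gamma^\alpha_{\beta\gamma}+\delta^\alpha_\beta\psi_\gamma+\delta^\alpha_\gamma\psi_\beta .$$
Contraction gives $\psi=d\Psi$, where
$$2(D+1)\Psi=\log|\det\bar g/\det g| .\tag{14}$$
The equation $\bar\nabla\bar g=0$ becomes
$$\nabla_\mu\bar g_{\alpha\beta}=2\psi_\mu\bar g_{\alpha\beta}+\psi_\alpha\bar g_{\mu\beta}+\psi_\beta\bar g_{\mu\alpha}.$$
Hence $Q=e^{-4\Psi}\bar g$ has constant value $Q(\dot\gamma,\dot\gamma)$ along each affinely parametrized geodesic of $g$.

On a connected open set where $Q=ug$, the function $u$ is constant along all non-null geodesics. It is therefore a constant $u_0$. The tensor $Q-u_0g$ obeys the same conservation law and vanishes on an open set.

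Consider a convex neighbourhood that meets the interior of its zero set. From each point of this neighbourhood, an open set of initial velocities leads into that interior. The quadratic form $Q-u_0g$ therefore vanishes throughout the neighbourhood. By connectedness it vanishes everywhere.

Thus $\bar g=u_0e^{4\Psi}g$. Substitution into Eq. (14) gives $(2-2D)\Psi=D\log|u_0|$, so $\Psi$ is constant. ∎

## References

[1] R. Katsube, W.-H. Tam, M. Hotta and Y. Nambu, *Deep learning metric detectors in general relativity*, arXiv:2206.03006.

[2] H. Weyl, *Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung*, Nachr. Ges. Wiss. Göttingen (1921) 99.

[3] J. Ehlers, F. A. E. Pirani and A. Schild, *The geometry of free fall and light propagation*, in *General Relativity: Papers in Honour of J. L. Synge* (Clarendon, 1972).

[4] V. S. Matveev, *Geodesically equivalent metrics in general relativity*, J. Geom. Phys. **62** (2012) 675, arXiv:1101.2069.

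[5] Y. Kurylev, M. Lassas and G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. **212** (2018) 781.

[6] P. H. Puttasiddappa, D. Fremstad, A. Banihashemi and D. F. Mota, *Geodesic-informed neural networks for testing spacetimes with S2*, arXiv:2611.24370.

[7] F. Takens, *Detecting strange attractors in turbulence*, Lecture Notes in Math. **898** (1981) 366.

[8] D. Aeyels, *Generic observability of differentiable systems*, SIAM J. Control Optim. **19** (1981) 595.

[9] J.-P. Gauthier, H. Hammouri and I. Kupka, *Observers for nonlinear systems*, Proc. 30th IEEE CDC (1991) 1483.

[10] T. Sauer, J. A. Yorke and M. Casdagli, *Embedology*, J. Stat. Phys. **65** (1991) 579.

[11] T. Mestdag and M. Crampin, *Involutive distributions and dynamical systems of second-order type*, arXiv:1103.2935.

[12] J. Cortés, A. van der Schaft and P. E. Crouch, *Characterization of gradient control systems*, arXiv:math/0303371.

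[13] Y. Wang, W. Wang, K. Zhang and M. Gong, *Physics from video: identifiability of time-invariant second-order ODEs under minimal trajectory conditions*, arXiv:2606.00115.

[14] V. Kiosak and V. S. Matveev, *Complete Einstein metrics are geodesically rigid*, Commun. Math. Phys. **289** (2009) 383.

[15] E. D. Sontag, *For differential equations with r parameters, 2r+1 experiments are enough for identification*, J. Nonlinear Sci. **12** (2002) 553.

[16] J. D. Brown and M. Henneaux, *Central charges in the canonical realization of asymptotic symmetries*, Commun. Math. Phys. **104** (1986) 207.

[17] M. Bañados, *Three-dimensional quantum geometry and black holes*, arXiv:hep-th/9901148.
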